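\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\title{Efficiency and Ordinality\\ in Random Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that a strategy-proof, ex ante efficient, and non-bossy random assignment mechanism that is continuous in preference intensities must ignore them.
A result of this kind was known for three agents; ours holds for any numbers of agents and objects and for arbitrary supplies.
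In housing markets, individual rationality can replace both non-bossiness and continuity, and the mechanism is then Top Trading Cycles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper asks whether a strategy-proof and efficient mechanism that assigns objects by lottery can use the intensities of the agents' preferences.
In the model of \citet{HZ}, agents report von Neumann--Morgenstern utilities, and a pseudo-market turns these reports into an ex ante efficient allocation.
The pseudo-market is manipulable. Indeed, \citet{Zhou} proved that with three or more agents, no strategy-proof and ex ante efficient mechanism treats equals equally.
Since \citet{BM}, most of the literature has considered \textit{ordinal} mechanisms, which depend only on how the agents rank the objects.

Ordinality is usually an assumption, and it can be costly in terms of welfare \citep{ACY}.
It is therefore of interest to know when it follows from other requirements.
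In voting with at least three alternatives, strategy-proofness and unanimity imply random dictatorship, and hence ordinality \citep{Hylland}.
Assignment problems admit many more mechanisms: even the deterministic ones that are strategy-proof, efficient, and non-bossy form a large class \citep{Papai,PU}.
Zhou's theorem does not tell us whether there are further, asymmetric mechanisms that respond to intensities.

We show that, under two regularity conditions, there are none.
Every mechanism that is strategy-proof, ex ante efficient, non-bossy, and continuous is ordinal (Theorem~\ref{thm:main}).
Non-bossiness means that an agent cannot change the lotteries of others without changing her own.
Continuity is required only for changes in one agent's report that preserve her ranking.
Every ordinal mechanism is continuous in this sense.
The theorem allows any numbers of agents and objects and any supplies, so it also covers school seats and outside options.

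We then turn to the housing market of \citet{SS}.
There, strategy-proofness, ex ante efficiency, and individual rationality in expected utility characterize the Top Trading Cycles mechanism (TTC), with no regularity condition (Theorem~\ref{thm:TTC}).

The closest earlier work is by \citet{HM}.
For three agents, they derive ordinality from strategy-proofness, efficiency, non-bossiness, and a weak form of continuity.\footnote{We rely here on the account of their theorem in \citet{HMA}, which also lists neutrality among its assumptions. We do not assume neutrality. We have not compared their continuity axiom formally with ours, and our proof does not use their result.}
To our knowledge, the question has remained open for larger markets.
\citet{EMMS} obtain ordinality in a very general model without any efficiency requirement, but under the strong condition of uniform cone continuity.
Under our continuity condition, efficiency is indispensable (Example~\ref{ex:eff}).
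\citet{Anno} proves impossibility results for efficient and strategy-proof cardinal mechanisms when all agents have the same ranking.

\citet{HMA} study ordinal mechanisms whose outcomes are efficient for all utilities consistent with the reported rankings, a property they call unambiguous efficiency.
They characterize those that are also strategy-proof, non-bossy, neutral, and boundedly invariant.
Our theorem shows that, given our two regularity conditions, restricting attention to unambiguously efficient ordinal mechanisms involves no loss of generality (Corollary~\ref{cor:main}).

Theorem~\ref{thm:TTC} is a cardinal version of the characterization of TTC by \citet{Ma}.
\citet{GNRS} extend that characterization to ordinal random mechanisms, with axioms based on stochastic dominance.
We do not assume ordinality, and our individual rationality condition allows an agent to risk receiving an object worse than her own.

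Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:con} discusses what remains open.
Appendix~A contains the proofs.
Appendix~B shows that none of strategy-proofness, efficiency, and non-bossiness can be dropped from Theorem~\ref{thm:main}.

\section{Model}
\label{sec:model}

There are a set of agents $N=\{1,\ldots,n\}$ and a finite set of objects $O$.
Each object $o$ has a \textit{supply} $s_o>0$, not necessarily an integer, and $\sum_{o\in O}s_o\ge n$.
An \textit{allocation} is a list $x=(x_i)_{i\in N}$ of probability distributions on $O$ such that $\sum_{i\in N}x_i(o)\le s_o$ for all $o\in O$.
The standard model has $|O|=n$ and unit supplies.
An outside option is an object with supply $n$.

For $A\subseteq O$, we write $x_i(A)=\sum_{o\in A}x_i(o)$, and $\one_A\in\mathbb{R}^O$ is the indicator vector of $A$.
Agent $i$ \textit{holds} $o$ at $x$ if $x_i(o)>0$.
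Object $o$ is \textit{exhausted} at $x$ if $\sum_i x_i(o)=s_o$.

A \textit{type} is a vector $u_i\in\mathbb{R}^O$ with pairwise distinct coordinates, and $\mathcal{U}$ is the set of types.
An agent of type $u_i$ evaluates the lottery $x_i$ by $u_i\cdot x_i$.
Her \textit{ranking} is the strict order $\succ_i$ on $O$ that $u_i$ induces.
Her \textit{upper sets} are the sets $U_i(t)=\{o\in O\mid u_i(o)\ge u_i(t)\}$, $t\in O$.
We write $(v,u_{-i})$ for the profile obtained from $u\in\mathcal{U}^N$ by replacing $u_i$ with $v$.

A \textit{mechanism} $\varphi$ assigns an allocation $\varphi(u)$ to each $u\in\mathcal{U}^N$.
Agent $i$'s lottery is $\varphi_i(u)$, and the probability that it gives to $A\subseteq O$ is $\varphi_i(A;u)$.

A mechanism $\varphi$ is \textbf{strategy-proof} if $u_i\cdot\varphi_i(u)\ge u_i\cdot\varphi_i(v,u_{-i})$ for all $u$, $i$, and $v$.
It is (ex ante) \textbf{efficient} if there are no profile $u$ and allocation $y$ such that $u_i\cdot y_i\ge u_i\cdot\varphi_i(u)$ for all $i$, with at least one strict inequality.
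It is \textbf{non-bossy} \citep{SaSo} if $\varphi_i(v,u_{-i})=\varphi_i(u)$ implies $\varphi(v,u_{-i})=\varphi(u)$.
It is \textbf{continuous} if, for all $i$ and $u_{-i}$, the map $v\mapsto\varphi(v,u_{-i})$ is continuous on $\mathcal{U}$.
Since types have no ties, a continuous mechanism may jump arbitrarily when a ranking changes.

\begin{definition}
A mechanism $\varphi$ is \textbf{ordinal} if $\varphi(u)=\varphi(u')$ whenever $u_i$ and $u'_i$ induce the same ranking for every $i\in N$.
\end{definition}

\section{Ordinality}
\label{sec:results}

\subsection{Markets with Arbitrary Supplies}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\varphi$ be a strategy-proof, efficient, and non-bossy mechanism.
Then $\varphi$ is continuous if and only if it is ordinal.
\end{theorem}

In other words, under the three axioms, a mechanism cannot respond gradually to how much an agent prefers one object to another.

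The theorem reduces a design problem with a continuum of types to one with finitely many.
Let $\psi$ be a function from profiles of rankings to allocations.
It is \textit{sd-strategy-proof} if the lottery that an agent obtains from her true ranking always weakly first-order stochastically dominates the one that she obtains from any other ranking.
It is \textit{unambiguously efficient} \citep{HMA} if its outcome is efficient for all types that induce the reported rankings.
Non-bossiness of $\psi$ is defined as above.
A lottery stochastically dominates another exactly when every type with the given ranking weakly prefers it.
Hence Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
\label{cor:main}
A mechanism is strategy-proof, efficient, non-bossy, and continuous if and only if it applies to the agents' rankings a function $\psi$ that is sd-strategy-proof, unambiguously efficient, and non-bossy.
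\end{corollary}

The difficulty in a large market is that many agents may face intensity-dependent choices at once, each affecting the options of the others.
Our proof does not try to classify these choices.
If $\varphi$ is not ordinal, then some agent changes the allocation by widening the utility gap below some object $a$.
We choose such an instance that is minimal in a suitable sense.
For each holder of $a$, we consider the largest probability of an object at least as good as $a$ that she can obtain with any report.
Minimality, together with an efficiency argument for two agents (Lemma~\ref{lem:two}), shows that these upper bounds do not change when the holders widen their gaps.
When all the gaps are large, every holder nearly attains her bound.
Feasibility then implies that the bounds were attained from the start, so the allocation could not have changed.

\subsection{Housing Markets}

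In a \textit{housing market}, $O=\{o_1,\ldots,o_n\}$, all supplies equal one, and agent $i$ owns $o_i$.
A mechanism $\varphi$ is \textbf{individually rational} if $u_i\cdot\varphi_i(u)\ge u_i(o_i)$ for all $u$ and $i$.
Under \textit{TTC}, each remaining agent points to the owner of her favorite remaining object.
The members of a cycle receive their favorite remaining objects with probability one and leave, and the process is repeated until nobody is left.

\begin{theorem}
\label{thm:TTC}
In a housing market, a mechanism is strategy-proof, efficient, and individually rational if and only if it is TTC.
\end{theorem}

Thus, with property rights, ordinality requires neither continuity nor non-bossiness, and randomization disappears as well.

\section{Conclusion}
\label{sec:con}

We have shown that strategy-proofness, ex ante efficiency, non-bossiness, and continuity imply ordinality in every finite assignment market with strict preferences.
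A designer who wants to use preference intensities must give up one of these four properties.
In housing markets, strategy-proofness, efficiency, and individual rationality leave only TTC.

We have not determined whether continuity can be dropped in general markets.
In particular, Theorem~\ref{thm:main} does not rule out a mechanism under which an agent's lottery jumps when her intensity crosses a threshold.
Whether such a mechanism can satisfy the other three properties remains open.

\section*{APPENDIX A: Omitted Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Given rankings and an allocation $x$, write $o\to o'$ if some agent holds $o$ and prefers $o'$ to $o$.
An object is \textit{reachable} from $B\subseteq O$ if a path of one or more arrows leads to it from an element of $B$.
We use the following standard fact \citep[cf.][]{BM}.

\begin{quote}
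(E) If $x$ is efficient, then $\to$ has no cycle, and $o\to o'$ implies that $o'$ is exhausted.
\end{quote}

\noindent
Otherwise, shifting a small probability along the cycle, or from $o$ to $o'$, would be a Pareto improvement.

\subsection{Preliminary Lemmas}

In this subsection and the next, $\varphi$ is strategy-proof, efficient, non-bossy, and continuous.
For $k\in N$ and $A\subseteq O$, let
\[
\rho_k(A;u_{-k})=\sup_{v\in\mathcal{U}}\varphi_k(A;v,u_{-k}).
\]
Part (ii) of the first lemma is a lottery version of the usual monotonicity of strategy-proof and non-bossy mechanisms \citep{Svensson}.

\begin{lemma}
\label{lem:basic}
Let $u\in\mathcal{U}^N$, $x=\varphi(u)$, $k\in N$, $v\in\mathcal{U}$, and $y=\varphi(v,u_{-k})$.
\begin{itemize}
\item[(i)] If $u_k\cdot y_k\ge u_k\cdot x_k$, then $y=x$.
\item[(ii)] If there is $c\in\mathbb{R}$ such that $v(o)\le u_k(o)+c$ for all $o$, with equality whenever $k$ holds $o$ at $x$, then $y=x$.
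\item[(iii)] If $v$ and $u_k$ agree on every object that $k$ holds at $x$ or at $y$, then $y=x$.
\item[(iv)] If $A$ is an upper set of $u_k$ and $\tau>0$, then
\[
0\le\rho_k(A;u_{-k})-\varphi_k(A;u_k+\tau\one_A,u_{-k})\le\frac{\max_o u_k(o)-\min_o u_k(o)}{\tau}.
\]
In particular, $\rho_k(A;\cdot)$ is continuous in the type of each other agent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d=y_k-x_k$, and for small $\varepsilon>0$ let $z^\varepsilon=\varphi_k(u_k+\varepsilon d,u_{-k})$.
Strategy-proofness gives $(u_k+\varepsilon d)\cdot z^\varepsilon\ge(u_k+\varepsilon d)\cdot y_k$ and $u_k\cdot z^\varepsilon\le u_k\cdot x_k\le u_k\cdot y_k$.
Hence $d\cdot z^\varepsilon\ge d\cdot y_k$.
By continuity, $d\cdot x_k\ge d\cdot y_k$, that is, $d\cdot d\le0$.
Thus $y_k=x_k$, and non-bossiness gives $y=x$.

(ii) We have $u_k\cdot y_k+c\ge v\cdot y_k\ge v\cdot x_k=u_k\cdot x_k+c$, so (i) applies.

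(iii) Take a type $w$ that agrees with $u_k$ and $v$ on the objects in question and is below both elsewhere.
By (ii), $x=\varphi(w,u_{-k})=y$.

(iv) Let $z=\varphi_k(u_k+\tau\one_A,u_{-k})$.
For every lottery $z'$ that $k$ can obtain against $u_{-k}$, strategy-proofness gives $\tau(z'(A)-z(A))\le u_k\cdot(z-z')$.
This proves the bound.
Since the bound does not depend on $u_{-k}$, the function $\rho_k(A;\cdot)$ is a uniform limit of functions that are continuous in each other agent's type.
\end{proof}

The next lemma is the only place where we use more of efficiency than (E).

\begin{lemma}
\label{lem:two}
Let $a\in O$ and $B\subseteq O\setminus\{a\}$.
Suppose that at a profile $u$, two distinct agents $i$ and $k$ rank the objects of $B$ consecutively, immediately below $a$, and in the same order.
Then the following cannot all be true at $\varphi(u)$: both agents hold $a$, agent $i$ holds at least two objects of $B$, and agent $k$ holds at least one object of $B$.
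\end{lemma}

\begin{proof}
Suppose otherwise.
Among the profiles with the same rankings at which all three statements are true, choose $u$ to maximize the total number of positive entries of $\varphi_i(u)$ and $\varphi_k(u)$.
Let $x=\varphi(u)$.
Below, $\{j,j'\}=\{i,k\}$, $\succ$ is the common order on $B\cup\{a\}$, and $\ell_j(z)=u_j(a)-u_j(z)$.

First, the outcome remains $x$ if $j$ changes the utilities of objects that she does not hold, keeping her ranking.
Indeed, on the segment between her old and new types, the set of points with outcome $x$ is closed.
Near such a point, the positive entries of $x$ remain positive.
By maximality, $j$ holds no further object there, so the outcome is $x$ by Lemma~\ref{lem:basic}(iii).
The set is therefore also open, and it is the whole segment.
In particular, we have the following.
\begin{quote}
($*$) Let $p\succ q$ be in $B\cup\{a\}$, and suppose that $j$ holds neither $q$ nor any object between $p$ and $q$.
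By raising the utilities of these objects only, she can make $\ell_j(q)$ arbitrarily close to $\ell_j(p)$ while the outcome remains $x$.
\end{quote}

Second, if both agents hold $a$, agent $j$ holds $z\in B\cup\{a\}$, and agent $j'$ holds $z'\in B\cup\{a\}$, then efficiency implies
\begin{equation}
\label{eq:trade}
\ell_j(z)\,\ell_{j'}(z')\le\ell_j(z')\,\ell_{j'}(z).
\end{equation}
Both sides vanish if $z=a$ or $z'=a$.
Otherwise, if \eqref{eq:trade} fails, take $r$ with $\ell_{j'}(z)/\ell_{j'}(z')<r<\ell_j(z)/\ell_j(z')$.
Let $j$ give $\varepsilon$ of $z$ to $j'$ in return for $\varepsilon$ of $a$, and let $j'$ give $r\varepsilon$ of $z'$ to $j$ in return for $r\varepsilon$ of $a$.
This is feasible for small $\varepsilon>0$.
The agents' gains, $\varepsilon(\ell_j(z)-r\ell_j(z'))$ and $\varepsilon(r\ell_{j'}(z')-\ell_{j'}(z))$, are both positive, contrary to efficiency.

Let $c_j$ be the worst object of $B$ that $j$ holds.
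Suppose that $c_j\succ c_{j'}$.
Apply \eqref{eq:trade} with $(z,z')=(c_j,c_{j'})$, and use ($*$) to let $\ell_j(c_{j'})$ tend to $\ell_j(c_j)$.
We obtain $\ell_{j'}(c_{j'})\le\ell_{j'}(c_j)$, which contradicts $c_j\succ c_{j'}$.
Hence $c_i=c_k$; call this object $c$.

Let $d_j$ be the worst object of $B\cup\{a\}$ that $j$ holds and prefers to $c$.
Suppose that $d_j\succ d_{j'}$.
Apply \eqref{eq:trade} with $(z,z')=(c,d_{j'})$, and use ($*$) to let $\ell_j(d_{j'})$ tend to $\ell_j(d_j)$.
This gives the first inequality in
\[
\ell_j(c)\,\ell_{j'}(d_{j'})\le\ell_j(d_j)\,\ell_{j'}(c)\le\ell_j(c)\,\ell_{j'}(d_j),
\]
and the second is \eqref{eq:trade} with $(z,z')=(d_j,c)$.
Thus $\ell_{j'}(d_{j'})\le\ell_{j'}(d_j)$, again a contradiction.
Hence $d_i=d_k$; call this object $d$.
Since $i$ holds two objects of $B$, we have $d\in B$.

Both agents therefore hold $a$, $d$, and $c$, and \eqref{eq:trade} gives $\ell_i(d)\ell_k(c)=\ell_i(c)\ell_k(d)$.
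After a small change in $u_i(d)$, both still hold these three objects by continuity, so the equality must remain true.
This is impossible, because only its left side has changed.
\end{proof}

A \textit{slide} is a family of profiles $(u^\tau)_{\tau\in I}$, indexed by a nondegenerate compact interval, of the following form.
One agent $i$, the \textit{mover}, has types $u_i^\tau=w+\tau\one_A$ that all induce the same ranking, and $A$ is an upper set of this ranking.
The other agents' types are fixed.
We say that $i$ \textit{slides} $A$.
A \textit{witness} is a slide along which $\varphi$ is not constant but the set of objects held by each agent is constant.

\begin{lemma}
\label{lem:slide}
Suppose that $i$ slides $A$ and that $\varphi$ is not constant along the slide.
Then (i) $\varphi_i(A;u^\tau)$ is not constant, and (ii) the restriction of the slide to some subinterval is a witness.
\end{lemma}

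\begin{proof}
(i) Let $x=\varphi(u^\tau)$ and $x'=\varphi(u^{\tau'})$, and suppose that $x_i(A)=x'_i(A)$.
Then $u_i^\tau\cdot(x'_i-x_i)=u_i^{\tau'}\cdot(x'_i-x_i)\ge0$, so $x=x'$ by Lemma~\ref{lem:basic}(i).

(ii) Let $Z$ be the set of points of $I$ at which $\tau\mapsto\varphi(u^\tau)$ is not locally constant.
It is nonempty because $I$ is connected.
Choose $\tau_0\in Z$ so that $\varphi(u^{\tau_0})$ has as many positive entries as possible.
Let $J$ be a compact interval that is a neighborhood of $\tau_0$ in $I$ and on which these entries remain positive.
Suppose that an allocation $y$ with an additional positive entry occurs on $J$.
The set $\{\tau\in J\mid\varphi(u^\tau)=y\}$ is closed.
It is disjoint from $Z$ by the choice of $\tau_0$, and hence it is open in $J$.
So it equals $J$, which contradicts $\tau_0\in Z$.
Thus the restriction to $J$ is a witness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

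An ordinal mechanism is locally constant on $\mathcal{U}^N$, and hence continuous.
For the converse, suppose that $\varphi$ is continuous and not ordinal.
Two types with the same ranking can be joined by changing the gaps between consecutive objects one at a time and then adding a constant.
Each change of a gap is a slide, and adding a constant has no effect by Lemma~\ref{lem:basic}(ii).
Hence $\varphi$ is not constant along some slide, and a witness exists by Lemma~\ref{lem:slide}.

We will choose a witness with as few relevant objects per agent as possible, in total.
A minimal counterexample of a similar kind is used for deterministic housing markets by \citet{Sethuraman}.

Consider a witness in which $i$ slides $A$.
By Lemma~\ref{lem:slide}(i), she holds an object in $A$ and an object outside $A$.
The \textit{pivot} $a$ is the worst object of $A$ that she holds.
Let $H$ be the smallest set of objects that contains $a$ and has the following property:
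\begin{equation}
\label{eq:closure}
\text{if an agent holds $t\in H$ and $t'$, and prefers $t'$ to $t$, then $t'\in H$.}
\end{equation}
Let $B=O\setminus H$, let $A_k$ be the set of objects of $H$ that agent $k$ holds, and let $K=\{k\in N\mid a\in A_k\}$.
The \textit{size} of the witness is $\sum_{k\in N}|A_k|$.

We have $H=\bigcup_kA_k$, and every object of $H\setminus\{a\}$ is reachable from $\{a\}$.
By (E), therefore, $a$ is agent $k$'s worst object in $A_k$ for every $k\in K$.
In particular, $A_i$ consists of the objects of $A$ that $i$ holds, and $i$ holds an object of $B$.

Say that a ranking has \textit{top block} $C\subseteq H$ if it places the objects of $C$ first, those of $B$ next, and those of $H\setminus C$ last.
By \eqref{eq:closure}, each agent $k$ prefers all of $A_k$ to the objects of $B$ that she holds.
By lowering the utilities of the objects that she does not hold to values independent of $\tau$, we can give her ranking the top block $A_k$.
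Do this for one agent after another.
By Lemma~\ref{lem:basic}(ii), no allocation along the slide changes.
The result is a witness with the same $a$, $H$, and $(A_k)_{k\in N}$, in which $i$ slides $A_i$.

From now on, fix a witness of minimum size $\mu$ that has been normalized in this way.
The symbols $i$, $a$, $H$, $B$, $A_k$, and $K$ refer to it, and $x^*$ is one of its allocations.
For any other witness, we write $H'$ and $A'_k$ for the corresponding sets.

\begin{lemma}
\label{lem:block}
Suppose that the ranking of each agent $k$ has top block $C_k\subseteq H$.
\begin{itemize}
\item[(i)] At an efficient allocation, if $t\in H$ is reachable from $B$ and $k$ holds $t$, then $t\in C_k$.
\item[(ii)] If a witness has these rankings, and its pivot lies in $H$ and is reachable from $B$, then $A'_k\subseteq C_k$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $t\notin C_k$, then $t\to b$ for every $b\in B$, which creates a cycle.

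(ii) Let $R$ be the set of objects of $H$ that are reachable from $B$ along this witness.
If $k$ holds $t\in R$ and prefers $t'$ to $t$, then $t\in C_k$ by (i).
Hence $t'\in C_k\subseteq H$ and $t\to t'$, so $t'\in R$.
Since $R$ contains the pivot, $H'\subseteq R$, and (i) gives the claim.
\end{proof}

Let $Q$ be the set of profiles at which each agent has the same ranking, and the same utilities on $B$, as in the fixed witness.
A profile in $Q$ is described by two kinds of coordinates.
For $t\in A_k$, the \textit{gap} $g_{k,t}>0$ is the utility difference between $t$ and the next object in $k$'s ranking.
Agent $k$'s \textit{bottom utilities} are her utilities on $H\setminus A_k$.
We call $g_{k,a}$, $k\in K$, the \textit{main gaps}.
When only $g_{k,t}$ changes, $k$ slides $U_k(t)$.
Any two profiles in $Q$ are joined by finitely many segments in $Q$, along each of which either one gap or one agent's bottom utilities change.
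In what follows, ``segment'' always means a segment of this kind.

Call $u\in Q$ \textit{sealed} if every object of $H$ is reachable from $B$ at $\varphi(u)$.
This depends only on the allocation $\varphi(u)$.
Positive entries remain positive nearby, so the sealed profiles form a relatively open subset of every segment.
At a sealed profile, $a$ is exhausted by (E), and each agent $k$ holds only objects of $A_k\cup B$ by Lemma~\ref{lem:block}(i).
The profiles of the fixed witness are sealed, since $i$ holds an object of $B$.

\step{1}{At a sealed profile $u$, changing one agent's bottom utilities, or one gap that is not a main gap, does not change the allocation. Moreover,}
\begin{equation}
\label{eq:attain}
\varphi_k(U_k(t);u)=\rho_k(U_k(t);u_{-k})\quad\text{for all $k\in N$ and $t\in A_k\setminus\{a\}$.}
\end{equation}

On the relevant segment, the set of profiles with outcome $\varphi(u)$ is closed.
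We show that it is also open.
Each of its points has a compact interval neighborhood $J$ consisting of sealed profiles.
If bottom utilities are changing, then $\varphi$ is constant on $J$ by Lemma~\ref{lem:basic}(iii).

Suppose that $g_{k,t}$ with $t\ne a$ is changing and that $\varphi$ is not constant on $J$.
Lemma~\ref{lem:slide} gives a witness that consists of sealed profiles and has its pivot in $U_k(t)\subseteq A_k\setminus\{a\}$.
By Lemma~\ref{lem:block}(ii), $A'_m\subseteq A_m$ for all $m$.
Every object of $H'$ other than the pivot belongs to some $A'_m$ without being agent $m$'s worst object in it.
Since $a$ is the worst object of every $A_m$ that contains it, $a\notin H'$.
The new witness thus has size less than $\mu$, a contradiction.

Finally, \eqref{eq:attain} follows from Lemma~\ref{lem:basic}(iv) by letting $g_{k,t}$ tend to infinity.

\step{2}{Let $j\in K$ and $m\ne j$, and let $C\subseteq A_m$ be an upper set of agent $m$.
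Consider a slide in $Q$ that changes $g_{j,a}$.
Suppose that $\rho_m(C;\cdot)$ is not constant along it and, at each of its profiles, is unaffected by changes in $j$'s bottom utilities.
Give $m$ any ranking with top block $C$, and keep the other agents' rankings.
Then there is a witness with these rankings in which $j$ slides $A_j$, agent $m$ holds an object outside $C$, $A'_m\subseteq C$, and $A'_k\subseteq A_k$ for all $k$.}

Write the slide as $(u^\tau)_{\tau\in[\tau_1,\tau_2]}$, and let $r(\tau)=\rho_m(C;u^\tau_{-m})$.
We may assume that $j$'s bottom utilities lie more than $\tau_2-\tau_1$ below all her utilities on $B$, since lowering them does not change $r$.

The function $r$ is continuous and not constant.
Hence there is a compact subinterval $J$ on which $r$ is not constant and takes neither the value $1$ nor the value $r(\tau_2)$.
Choose $\delta>0$ such that $2\delta$ is less than both $\max_Jr-\min_Jr$ and $\min_{\tau\in J}|r(\tau)-r(\tau_2)|$.
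By Lemma~\ref{lem:basic}(iv), there is a type $v$ with the prescribed ranking such that $\varphi_m(C;v,\cdot)$ is everywhere within $\delta$ of $\rho_m(C;\cdot)$.
Along the slide $(v,u^\tau_{-m})_{\tau\in J}$, agent $m$'s probability of $C$ is then not constant.
It is also at most $r(\tau)<1$, so she always holds an object outside $C$.

We claim that $j$ holds an object of $B$ at every profile of this slide.
Suppose that she does not at $\tau$.
Lower all her utilities on $B$ by $\tau_2-\tau$, and then add the constant $\tau_2-\tau$ to her type.
By Lemma~\ref{lem:basic}(ii), the allocation is unchanged.
Her new type differs from $u_j^{\tau_2}$ only in its bottom utilities, which still lie below her utilities on $B$.
So $m$'s probability of $C$ is within $\delta$ of both $r(\tau)$ and $r(\tau_2)$, contrary to the choice of $\delta$.

By Lemma~\ref{lem:slide}, a part of this slide is a witness.
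Its pivot lies in $A_j$ and, by the claim, is reachable from $B$.
Lemma~\ref{lem:block}(ii) gives the required inclusions.

\medskip
For each $k$, let $A_k^-$ be $A_k$ without agent $k$'s worst object in it, with $A_k^-=\emptyset$ if $A_k=\emptyset$.
Note that $a\notin A_k^-$ for all $k$, and that $A_k^-=A_k\setminus\{a\}$ for $k\in K$.

\step{3}{Every $u\in Q$ is sealed, and $\varphi_k(u)$ agrees with $x_k^*$ on $A_k^-$ for all $k$. Consequently, on $Q$ the allocation depends only on the main gaps.}

Call $u\in Q$ \textit{good} if it has the two properties in the first sentence.
A profile of the fixed witness with outcome $x^*$ is good.
By Step~1, goodness is preserved along segments that do not change a main gap.
It remains to show that, on a segment that changes a main gap $g_{j,a}$, the good profiles form an open and closed set.

For openness, take a compact interval neighborhood of a good profile that consists of sealed profiles.
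Suppose that the probability with which some agent $m$ receives some object of $A_m^-$ is not constant on it.
Then $\varphi_m(C;\cdot)$ is not constant on it for some upper set $C\subseteq A_m^-$.
By Step~1, this probability equals $\rho_m(C;\cdot)$, and both remain unchanged when $j$'s bottom utilities change.
Since $\rho_j$ does not depend on $j$'s type, $m\ne j$.
Step~2 now gives a witness of size at most $\mu-|A_m\setminus C|<\mu$, a contradiction.

For closedness, let $x$ be the outcome at a limit of good profiles on the segment.
By continuity, each $k$ holds only objects of $A_k\cup B$ at $x$, and $x_k$ agrees with $x_k^*$ on $A_k^-$.
We must show that all of $H$ is reachable from $B$ at $x$.
If no member of $K$ held an object of $B$ at $x$, we would have
\[
\sum_{k\in K}x_k(a)=\sum_{k\in K}\bigl(1-x_k^*(A_k^-)\bigr)>\sum_{k\in K}x_k^*(a)=s_a,
\]
where the inequality is strict because $i$ holds an object of $B$ at $x^*$.
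This is infeasible, so $a$ is reachable from $B$.

Next, let $t$ be reachable from $B$ at $x$, and suppose that $t,t'\in A_m$ and $t'\succ_mt$.
If $t\in A_m^-$, then $m$ holds $t$ at $x$.
Otherwise, $x_m(A_m^-)=x_m^*(A_m^-)<1$, so $m$ holds $t$ or an object of $B$ at $x$.
In either case, $t'$ is reachable from $B$.
By the definition of $H$, the limit profile is sealed.

Thus every profile in $Q$ is good. The last assertion follows from Step~1.

\step{4}{In every witness of size $\mu$, the mover holds at least two objects outside the corresponding set $H'$.}

The fixed witness was an arbitrary one of size $\mu$, and normalization did not change its allocations.
So it suffices to consider this witness.
Suppose that $i$ holds only one object $b$ of $B$.
By Step~3, her lotteries along the witness differ only in how a fixed probability is divided between $a$ and $b$.
All her types along the witness prefer $a$ to $b$, so strategy-proofness makes these lotteries equal.
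This contradicts Lemma~\ref{lem:slide}(i).

\step{5}{For each $k\in K$, $\rho_k(A_k;u_{-k})$ is constant on $Q$.}

By Lemma~\ref{lem:basic}(iv), this number is the limit of $\varphi_k(A_k;u)$ as $g_{k,a}$ tends to infinity.
By Step~3, it therefore depends only on the main gaps $g_{j,a}$ with $j\in K\setminus\{k\}$.
Suppose that it varies along a slide that changes one such gap $g_{j,a}$.
Apply Step~2 with $m=k$ and $C=A_k$.
As $k$'s new ranking, take one that keeps her order on $A_k$ and orders $B$ as $j$ does.

The resulting witness satisfies $A'_l\subseteq A_l$ for all $l\in N$.
By the minimality of $\mu$, all these inclusions are equalities, and so $H'=H$.
Thus both $j$ and $k$ hold $a$ in this witness.
Agent $k$ holds an object outside $A_k=A'_k$, which must lie in $B$.
By Step~4, agent $j$ holds at least two objects of $B$.
Both agents rank the objects of $B$ consecutively, immediately below $a$, and in the same order.
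This contradicts Lemma~\ref{lem:two}.

\medskip
We can now complete the proof.
Let $r_k$ be the constant in Step~5.
At every $u\in Q$, object $a$ is exhausted and is held only by members of $K$.
Hence Step~3 gives
\[
\sum_{k\in K}\varphi_k(A_k;u)=s_a+\sum_{k\in K}x_k^*(A_k^-).
\]
Let all the main gaps tend to infinity.
The bound in Lemma~\ref{lem:basic}(iv) is uniform in the other agents' types, so $\varphi_k(A_k;u)$ tends to $r_k$ for each $k\in K$.
Thus the right side equals $\sum_{k\in K}r_k$.
Since $\varphi_k(A_k;u)\le r_k$ for each $k\in K$, it follows that $\varphi_k(A_k;u)=r_k$ for all $u\in Q$ and $k\in K$.
In particular, $\varphi_i(A_i;\cdot)$ is constant along the fixed witness.
This contradicts Lemma~\ref{lem:slide}(i), and therefore $\varphi$ is ordinal.
\qed

\subsection{Proof of Theorem~\ref{thm:TTC}}

TTC is deterministic and individually rational, and it is strategy-proof \citep{Roth}.
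It is also efficient in our sense.
Indeed, an allocation that makes nobody worse off must give the members of the first cycle their favorite objects with probability one, and the same then applies to each later cycle in turn.

Conversely, let $\varphi$ be strategy-proof, efficient, and individually rational.
We adapt a standard proof of Ma's theorem, in which the members of a cycle first rank their own objects second and then return to their true reports \citep[see][]{Svensson,GT}.
With lotteries, such reports exclude the other objects only in the limit.

Fix $u$.
Let $S_1,S_2,\ldots$ be the cycles of TTC in their order of removal, and let $t_i$ be the object that TTC gives to $i$.
We show by induction on $h$ that, whenever the agents of $S_1\cup\cdots\cup S_h$ report as in $u$, each such agent $i$ receives $t_i$ with probability one.

Let $S=S_h$.
Let the members of earlier cycles report as in $u$, and fix arbitrary reports for the members of later cycles.
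By the induction hypothesis, whatever the members of $S$ report, they hold only objects in the set $O'$ that remains after the earlier cycles.
For $i\in S$, object $t_i$ is the best one in $O'$ according to $u_i$.
If $S=\{i\}$, then $t_i=o_i$, and individual rationality gives the claim.

Suppose that $|S|\ge2$.
For $i\in S$ and $L\ge1$, let $v_i^L$ be a type that assigns $1$ to $t_i$, $0$ to $o_i$, and at most $-L$ to every other object.
For $T\subseteq S$, let $x^{T,L}$ be the outcome when each $i\in T$ reports $u_i$ and each $i\in S\setminus T$ reports $v_i^L$.
For $i\in S\setminus T$, individual rationality gives $x_i^{T,L}(\{t_i,o_i\})\ge1-1/L$.
If $j$ is the member of $S$ with $t_j=o_i$, then $x_i^{T,L}(o_i)\le1-x_j^{T,L}(t_j)$, and hence
\begin{equation}
\label{eq:cycle}
x_i^{T,L}(t_i)\ge x_j^{T,L}(t_j)-1/L.
\end{equation}

We show by induction on $|T|$ that $x_i^{T,L}(t_i)$ tends to $1$ as $L$ tends to infinity, for all $i\in S$.
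Let $T=\emptyset$.
If every $i\in S$ held $o_i$, the arrows $o_i\to t_i$ would form a cycle, contrary to (E).
So some $i\in S$ receives $t_i$ with probability at least $1-1/L$.
Applying \eqref{eq:cycle} around the cycle gives $x_i^{\emptyset,L}(t_i)\ge1-|S|/L$ for all $i\in S$.

Now let $T\ne\emptyset$.
For $i\in T$, strategy-proofness gives $u_i\cdot x_i^{T,L}\ge u_i\cdot x_i^{T\setminus\{i\},L}$, and the right side tends to $u_i(t_i)$.
Since $t_i$ is the unique best object in $O'$, the probability $x_i^{T,L}(t_i)$ tends to $1$.
Applying \eqref{eq:cycle} around the cycle extends this to $S\setminus T$.

Finally, $x^{S,L}$ does not depend on $L$, so it gives each $i\in S$ the object $t_i$ with probability one.
This completes the induction on $h$, and $\varphi$ is TTC.
\qed

\section*{APPENDIX B: The Role of Each Property}

Each example below is a continuous mechanism that is not ordinal and satisfies two of the three hypotheses of Theorem~\ref{thm:main}.
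There are three agents and three objects in unit supply.
If $u_1$ ranks the objects as $p\succ_1q\succ_1r$, let
\[
\alpha(u_1)=\frac{u_1(q)-u_1(r)}{u_1(p)-u_1(r)}\in(0,1).
\]

\begin{example}[Dropping non-bossiness]
\label{ex:bossy}
Agent 1 receives her favorite object.
If agents 2 and 3 prefer different objects among the remaining two, each receives the one that she prefers.
Otherwise, agent 2 receives the contested object with probability $\alpha(u_1)$, and agent 3 receives it with the remaining probability.
No agent gains by misreporting.
The mechanism is efficient: a Pareto improvement must leave agent 1 her favorite object, and the other two agents cannot both weakly gain from a different division of the remaining objects.
\end{example}

\begin{example}[Dropping strategy-proofness]
Agent 3 receives her favorite object.
Agents 1 and 2 divide the remaining two as in Example~\ref{ex:bossy}, with agent 1 receiving a contested object with probability $\alpha(u_1)$.
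The mechanism is efficient for the same reason.
It is non-bossy, because agent 3's report matters only through her own object and, given that object, the lottery of agent 1 determines that of agent 2 and vice versa.
\end{example}

\begin{example}[Dropping efficiency]
\label{ex:eff}
Fix a closed disc of positive radius inside the triangle of lotteries.
Agent 1 receives the unique lottery $x_1$ in the disc that maximizes $u_1\cdot x_1$.
Agents 2 and 3 each receive object $o$ with probability $(1-x_1(o))/2$.
The mechanism is strategy-proof and non-bossy, because agent 1 chooses from a fixed set, her lottery determines the allocation, and the other agents have no influence.
\end{example}

\end{document}
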